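\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Almost Orthogonality of $\alpha$-Molecules: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wavelets, ridgelets, curvelets, and shearlets can be studied simultaneously by means of the $\alpha$-molecules of
Grohs, Keiper, Kutyniok, and Sch\"afer. This theory rests on the theorem that the cross-Gramian of two systems of
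$\alpha$-molecules decays polynomially in an $\alpha$-scaled index distance. In this paper, we give a short and
self-contained proof of that theorem. Working in the frequency coordinates of the coarser of two molecules, we obtain the
decay in scale and orientation from one pointwise inequality, and the decay in location from integration by parts
along the two coordinate axes. The argument works under a weaker vanishing moment condition than the original one.
We finally show that, for $\alpha<1$ and integer decay rates, this weaker condition is optimal.
\end{abstract}

\section{Introduction}

Much of the usefulness of a multiscale system comes from the fact that two of its elements hardly interact unless
their parameters are close. For {\em wavelets}, this principle takes the form of the molecules and almost diagonal matrices of
Frazier and Jawerth \cite{FJ90}. For directional systems, closeness also involves an orientation. Building on a
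pseudodistance of Smith \cite{Smi98}, Cand\`es and Demanet \cite{CD05} proved the corresponding estimate for
{\em curvelet molecules}, and Guo and Labate \cite{GL08} treated {\em shearlet molecules}. The {\em parabolic molecules}
of Grohs and Kutyniok \cite{GK14} then made it possible to compare one of these families with the other.

With {\em $\alpha$-molecules}, Grohs, Keiper, Kutyniok, and Sch\"afer \cite{GKKS16} covered every degree of anisotropy
between ridgelets ($\alpha=0$) and wavelets ($\alpha=1$). Their main theorem \cite[Theorem~4.2]{GKKS16} asserts the almost
orthogonality of any two such systems, with an explicit relation between the decay rate and the order of the molecules.
It is the basis of their results on sparse approximation. The statement is simple, but the proof is long, and it is
natural to ask how much of that length is needed. We will see that one elementary lemma suffices.

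\subsection{Towards a Short Proof}

The proof in \cite[Subsection~6.2]{GKKS16} follows the route taken for $\alpha=\frac12$ in \cite{CD05} and \cite{GK14}.
It writes the inner product as an integral over the Fourier domain, and uses six lemmas to carry out the following steps.
\begin{itemize}
\item[(S1)] Show that a second order differential operator, adapted to the pair of molecules, preserves the form of the
integrand, and iterate it.
\item[(S2)] Pass to polar coordinates and decouple radius and angle, distinguishing three cases.
\item[(S3)] Reduce the angular integral, in nine pieces, to a known convolution inequality.
\item[(S4)] Estimate the radial integral separately on three ranges.
\end{itemize}
Flinth and Sch\"afer \cite{FS16} later proved a version in all dimensions, for the smaller index distance of Grohs and
Vigogna \cite{GV15}. Their proof is again long, and in the plane it leads to the same conditions on the order.
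We are not aware of a shorter proof of the theorem in the literature.

\subsection{The Pointwise Approach}

We write the Fourier integral in the coordinates $u$ in which the coarser molecule is its own generator. The coordinates
of the finer molecule are then $v=Bu$ for an explicit $2\times2$ matrix $B$, and everything can be read off from this matrix.

The {\em second row} of $B$ shows that, away from low frequencies, a large angle between the molecules forces $u$ or $v_2$
to be large. Hence the decay in scale and orientation is already present in the integrand, with a fixed integrable
function to spare. This is Lemma~\ref{lem:pointwise}, which replaces (S2)--(S4). The lengths of the two {\em columns} of $B$
give the cost of a derivative in $u_1$ and in $u_2$, which reduces (S1) to the Leibniz rule. No domain of integration
is split, and the only integral to be estimated is $\int_\R(1+x^2)^{-\gamma/2}\,dx$ with $\gamma>1$.

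Several ingredients are known. Spatial decay is obtained by integration by parts in \cite{CD05,GK14,GKKS16}, and our
weighting of the two derivatives corresponds to the operator in (S1). Bounding a coefficient by the integral of an envelope
against a linearly transformed envelope is the method of F\"uhr \cite{Fue15} for wavelets over general dilation groups, and in
that setting F\"uhr and Raisi Tousi \cite{FR17} replaced integral conditions by pointwise ones. Trading the decay of two weights
for a power of their separation is the idea of Peetre's inequality. Our contribution is Lemma~\ref{lem:pointwise},
which makes this trade for $\alpha$-molecules without any loss in the order.

\subsection{Further Benefits}

Besides being shorter, the argument gives somewhat more than the original one.
\begin{itemize}
\item {\em Vanishing Moments:} For an integer decay rate $N$, the condition $M>3N-\frac{3-\alpha}{2}$ on the number of
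moments is relaxed to $M\ge(1+2\alpha)N-\frac{1+\alpha}{2}$, which is optimal for $\alpha<1$. Instead of $3N-1$ moments,
one needs $2N$ for $\alpha=\frac12$ and $N$ for $\alpha=0$.
\item {\em Decay Rates:} Every real $N\ge1$ is allowed. Non-integer rates occur naturally in the application to sparse approximation.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:framework} recalls the definition of $\alpha$-molecules. In Section~\ref{sec:gramian} we state the almost
orthogonality theorem, its sharper form, and the optimality result. Section~\ref{sec:approx} briefly records how the estimate
is used in approximation theory. The main proofs are given in Section~\ref{sec:proofs}.

\section{The Framework of $\alpha$-Molecules}\label{sec:framework}

All notions in this section are those of \cite{GKKS16}. We fix $\alpha\in[0,1]$ and denote $\alpha$-scaling and rotation by
\[
A_s=\begin{pmatrix}s&0\\0&s^\alpha\end{pmatrix},\quad s>0,
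\qquad\mbox{and}\qquad
R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\quad \theta\in\R.
\]
The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$, and $\br{z}=(1+|z|^2)^{1/2}$ for a number or a vector $z$.
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of all indices and variables, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

A {\em parametrization} of an index set $\Lambda$ assigns to each $\lambda\in\Lambda$ a scale $s_\lambda>0$, an orientation
$\theta_\lambda\in\mathbb{T}$, and a location $x_\lambda\in\R^2$. Here $\mathbb{T}$ is the interval $[-\frac\pi2,\frac\pi2]$ with
its endpoints identified. Accordingly, $|\theta-\theta'|$ denotes the distance of two orientations modulo $\pi$, so that
\begin{equation}\label{eq:angle}
|\theta-\theta'|\le\tfrac\pi2\,|\sin(\theta-\theta')|.
\end{equation}

\begin{definition}\label{def:mol}
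Let $L,M,N_1,N_2\in\N_0$. For $s>0$ and $u\in\R^2$, put
\[
r_s(u)=s^{-1}+|u_1|+s^{\alpha-1}|u_2|
\qquad\mbox{and}\qquad
W_s(u)=\min\{1,r_s(u)\}^M\br{u}^{-N_1}\br{u_2}^{-N_2}.
\]
Given a parametrization of $\Lambda$, a family $(m_\lambda)_{\lambda\in\Lambda}$ in $L^2(\R^2)$ is a
\emph{system of $\alpha$-molecules of order $(L,M,N_1,N_2)$} if
\[
m_\lambda(x)=s_\lambda^{(1+\alpha)/2}g^{(\lambda)}\big(A_{s_\lambda}R_{\theta_\lambda}(x-x_\lambda)\big)
\]
with generators $g^{(\lambda)}$ which satisfy, uniformly in $\lambda$ and $u$,
\begin{equation}\label{eq:mol}
|\partial^\rho\hat g^{(\lambda)}(u)|\lesssim W_{s_\lambda}(u)\qquad\mbox{for all }|\rho|\le L.
\end{equation}
An entry $\infty$ in the order means that \eqref{eq:mol} holds for every finite value of that entry.
\end{definition}

Notice that \eqref{eq:mol} remains true when any entry of the order is lowered.

\section{Analysis of the Cross-Gramian}\label{sec:gramian}

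To compare two systems, one measures how far apart their parameters are. We use the distance of \cite[Definition~4.1]{GKKS16}.

\begin{definition}
Let $\Lambda$ and $\Delta$ be parametrized index sets. For $\lambda\in\Lambda$ and $\mu\in\Delta$, let
$s_0=\min\{s_\lambda,s_\mu\}$ and $e_\lambda=(\cos\theta_\lambda,-\sin\theta_\lambda)^T$. The \emph{$\alpha$-scaled index distance} is
\[
\omega_\alpha(\lambda,\mu)=\max\Big\{\frac{s_\lambda}{s_\mu},\frac{s_\mu}{s_\lambda}\Big\}\big(1+d_\alpha(\lambda,\mu)\big),
\]
where
\[
d_\alpha(\lambda,\mu)=s_0^{2(1-\alpha)}|\theta_\lambda-\theta_\mu|^2+s_0^{2\alpha}|x_\lambda-x_\mu|^2
+\frac{s_0^2\,|e_\lambda\cdot(x_\lambda-x_\mu)|^2}{1+s_0^{2(1-\alpha)}|\theta_\lambda-\theta_\mu|^2}.
\]
\end{definition}

We can now state the theorem which we aim to prove.

\begin{theorem}[{\cite[Theorem 4.2]{GKKS16}}]\label{thm:original}
Let $\alpha\in[0,1]$, and let $(m_\lambda)_{\lambda\in\Lambda}$ and $(p_\mu)_{\mu\in\Delta}$ be systems of $\alpha$-molecules of order
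$(L,M,N_1,N_2)$ whose scales are bounded below by some $c>0$. If $N$ is a positive integer with
\begin{equation}\label{eq:oldcond}
L\ge2N,\qquad M>3N-\frac{3-\alpha}{2},\qquad N_1\ge N+\frac{1+\alpha}{2},\qquad N_2\ge2N,
\end{equation}
then
\begin{equation}\label{eq:goal}
|\ip{m_\lambda}{p_\mu}|\lesssim\omega_\alpha(\lambda,\mu)^{-N}\qquad\mbox{for all }\lambda\in\Lambda,\ \mu\in\Delta.
\end{equation}
\end{theorem}

Our argument does not use all of \eqref{eq:oldcond}. What it proves, in Subsection~\ref{subsec:main}, is the following.

\begin{theorem}\label{thm:main}
For two systems as in Theorem~\ref{thm:original}, the estimate \eqref{eq:goal} holds for every real $N\ge1$ with
\begin{equation}\label{eq:newcond}
L\ge2N,\qquad M\ge\max\Big\{N,\,(1+2\alpha)N-\frac{1+\alpha}{2}\Big\},\qquad N_1>N+\frac{1-\alpha}{2},\qquad N_2\ge2N.
\end{equation}
The implicit constant depends only on $\alpha$, $c$, $N$, the order, and the constants in \eqref{eq:mol}.
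\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
We check that \eqref{eq:oldcond} implies \eqref{eq:newcond}. The number $3N-\frac{3-\alpha}2$ is larger than $N$, and it exceeds
$(1+2\alpha)N-\frac{1+\alpha}2$ by $(1-\alpha)(2N-1)\ge0$. Moreover, $N_1>N$, and hence $N_1\ge N+1$ by integrality.
\end{proof}

The moment condition in \eqref{eq:newcond} is not an artifact of the method, as an example in Subsection~\ref{subsec:sharp} shows.

\begin{prop}\label{prop:sharp}
Let $\alpha\in[0,1)$, $N\ge1$, and $M\in\N_0$ with $M<(1+2\alpha)N-\frac{1+\alpha}{2}$. Then there are two systems of
$\alpha$-molecules of order $(\infty,M,\infty,\infty)$, with all scales at least $1$, for which \eqref{eq:goal} fails.
\end{prop}

Since $(1+2\alpha)N-\frac{1+\alpha}{2}\ge N-\frac12$, the requirement $M\ge N$ in \eqref{eq:newcond} is redundant if $N$ is an integer.
For such $N$ and $\alpha<1$, Theorem~\ref{thm:main} thus gives exactly the number of moments needed. We make no optimality
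claim for $L$, $N_1$, or $N_2$.

\section{Sparse Approximations}\label{sec:approx}

For completeness, we recall how \eqref{eq:goal} carries approximation rates from one frame to another. The argument is
that of \cite[Section~5]{GKKS16}, and it is not needed for the proof of Theorem~\ref{thm:main}.

\begin{cor}
In the situation of Theorem~\ref{thm:main}, let $(m_\lambda)_\lambda$ be a frame with a dual frame $(\tilde m_\lambda)_\lambda$, and let
$(p_\mu)_\mu$ be a Parseval frame. Let $0<\tau\le1$, and assume that $\sup_\mu\sum_\lambda\omega_\alpha(\lambda,\mu)^{-k}<\infty$ for some
$k\le N\tau$. If $f\in L^2(\R^2)$ satisfies $(\ip{f}{p_\mu})_\mu\in\ell^\tau$, then the approximation $f_n$ which keeps the $n$ largest
coefficients in $f=\sum_\lambda\ip{f}{m_\lambda}\tilde m_\lambda$ satisfies $\|f-f_n\|_2^2\lesssim n^{1-2/\tau}$.
\end{cor}

\begin{proof}
Expanding $f$ in the Parseval frame and using $\tau\le1$, we obtain
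\[
\sum_\lambda|\ip{f}{m_\lambda}|^\tau\lesssim\sum_\mu|\ip{f}{p_\mu}|^\tau\sum_\lambda\omega_\alpha(\lambda,\mu)^{-N\tau}<\infty.
\]
Hence the $j$th largest coefficient is $O(j^{-1/\tau})$, and the upper frame bound of $(\tilde m_\lambda)_\lambda$ gives
$\|f-f_n\|_2^2\lesssim\sum_{j>n}j^{-2/\tau}\lesssim n^{1-2/\tau}$.
\end{proof}

The rate $n^{-\beta+\varepsilon}$ for cartoon-like functions of smoothness $\beta=\alpha^{-1}\in(1,2]$ is obtained in \cite{GKKS16} in this
way, with $(p_\mu)_\mu$ the $\alpha$-curvelet frame of \cite{GKKS16b} and $\tau$ slightly larger than $\frac{2}{1+\beta}$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

We first change coordinates, then prove the pointwise estimate, and finally integrate by parts. Put
\[
K=N-\frac{1+\alpha}{2}\ge0,
\]
and note that $K+1<2N$. After lowering the order, we may assume that it is finite and that
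\begin{equation}\label{eq:K}
L\ge 2N,\qquad M\ge\max\{N,K+2\alpha N\},\qquad K+1<N_1\le2N,\qquad N_2=2N.
\end{equation}

\subsubsection{Change of Coordinates}

Fix $\lambda$ and $\mu$. Of the two molecules $m_\lambda$ and $p_\mu$, let one have parameters $(s,\theta,x)$ and generator $a$,
and the other parameters $(t,\theta',x')$ and generator $b$, where $c\le s\le t$. We set
\[
q=t/s\ge1,\qquad \varphi=\theta'-\theta,\qquad h=1+s^{1-\alpha}|\sin\varphi|,\qquad y=A_sR_\theta(x-x').
\]
The Fourier transform of the first molecule is $s^{-(1+\alpha)/2}\,\hat a(A_s^{-1}R_\theta\xi)\,e^{-2\pi ix\cdot\xi}$, and similarly
for the second. Plancherel's theorem and the substitution $u=A_s^{-1}R_\theta\xi$ therefore give
\begin{equation}\label{eq:plancherel}
|\ip{m_\lambda}{p_\mu}|=q^{-(1+\alpha)/2}\,|\hat F(y)|,\qquad F(u)=\hat a(u)\,\overline{\hat b(Bu)},
\end{equation}
with the matrix
\begin{equation}\label{eq:B}
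B=A_t^{-1}R_\varphi A_s=
\begin{pmatrix}
q^{-1}\cos\varphi&-q^{-1}s^{\alpha-1}\sin\varphi\\
q^{-\alpha}s^{1-\alpha}\sin\varphi&q^{-\alpha}\cos\varphi
\end{pmatrix}.
\end{equation}

\subsubsection{The Pointwise Estimate}

The following lemma contains the decay in both scale and orientation.

\begin{lemma}\label{lem:pointwise}
Under the conditions \eqref{eq:K}, we have for all $u\in\R^2$
\[
q^Kh^{2N}\,W_s(u)\,W_t(Bu)\lesssim\br{u_1}^{K-N_1}\br{u_2}^{-N_1}.
\]
\end{lemma}

\begin{proof}
Write $v=Bu$ and $r=r_s(u)=r_-r_+$, where $r_-=\min\{1,r\}$ and $r_+=\max\{1,r\}$. Since $s\ge c$,
\begin{equation}\label{eq:r}
\br{u_1}\lesssim r_+\lesssim\br{u}\lesssim r_+\br{u_2}.
\end{equation}
We have $s\,r_s(u)\asymp1+|A_su|$ and $|A_tv|=|A_su|$. Thus $r_t(v)\asymp r/q$, and
\begin{equation}\label{eq:fine}
W_t(v)\lesssim\min\{1,r/q\}^M\br{v_2}^{-2N}.
\end{equation}
The first factor on the right absorbs powers of $q$: as $\min\{1,r/q\}=r_-\min\{1,r_+/q\}$,
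\begin{equation}\label{eq:scale}
q^k\min\{1,r/q\}^M\le r_-^M\,r_+^k\qquad\mbox{for }0\le k\le M.
\end{equation}
To absorb powers of $h$, we use the second row of $B$, which reads $s^{1-\alpha}u_1\sin\varphi=q^\alpha v_2-u_2\cos\varphi$. It yields
\begin{equation}\label{eq:orientation}
hr\le r+s^{-\alpha}+s^{1-\alpha}|u_1\sin\varphi|+|u_2|\lesssim\br{u}+q^\alpha|v_2|.
\end{equation}
Now combine \eqref{eq:fine} and \eqref{eq:orientation}, and then apply \eqref{eq:scale} with $k=K$ and with $k=K+2\alpha N$.
Since $r_+^{2\alpha N}\lesssim\br{u}^{2N}$, this gives
\[
q^K(hr)^{2N}W_t(v)\lesssim\big(q^K\br{u}^{2N}+q^{K+2\alpha N}\big)\min\{1,r/q\}^M\lesssim r_-^M\,r_+^K\,\br{u}^{2N}.
\]
Multiplying by $r^{-2N}W_s(u)$, and using $M\ge N$, $N_1\le2N$, and \eqref{eq:r}, we arrive at
\begin{equation}\label{eq:last}
q^Kh^{2N}W_s(u)W_t(v)\lesssim r_-^{2M-2N}\,r_+^{K-2N}\,\br{u}^{2N-N_1}\br{u_2}^{-2N}\lesssim r_+^{K-N_1}\br{u_2}^{-N_1}.
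\end{equation}
The claim follows, because $\br{u_1}\lesssim r_+$ and $K<N_1$.
\end{proof}

\subsubsection{Actual Proof}

As $N_1\ge N_1-K>1$, the right hand side in Lemma~\ref{lem:pointwise} is integrable, so that
\begin{equation}\label{eq:integral}
\int_{\R^2}W_s(u)W_t(Bu)\,du\lesssim q^{-K}h^{-2N}.
\end{equation}
By \eqref{eq:B}, the first column of $B$ has length at most $h$, and the second has length at most $1+c^{\alpha-1}$.
Hence \eqref{eq:mol}, the chain rule, and the Leibniz rule show that
\[
h^{-n}|\partial_1^nF(u)|+|\partial_2^nF(u)|\lesssim W_s(u)W_t(Bu)\qquad\mbox{for }0\le n\le L.
\]
In particular, these derivatives are integrable, and integration by parts gives $|2\pi y_j|^L|\hat F(y)|\le\|\partial_j^LF\|_1$ for $j=1,2$.
Since $L\ge2N$, we obtain from \eqref{eq:integral} that
\[
\big(1+h^{-1}|y_1|+|y_2|\big)^{2N}|\hat F(y)|\lesssim\|F\|_1+h^{-L}\|\partial_1^LF\|_1+\|\partial_2^LF\|_1\lesssim q^{-K}h^{-2N}.
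\]
By \eqref{eq:plancherel} and the definition of $K$, this means
\begin{equation}\label{eq:strong}
|\ip{m_\lambda}{p_\mu}|\lesssim\big(qD^2\big)^{-N},\qquad\mbox{where }D=h+|y_1|+h|y_2|\ge1.
\end{equation}

It remains to compare $D$ with the three terms of $d_\alpha(\lambda,\mu)$, in which $s_0=s$. By \eqref{eq:angle} and the definition of $y$,
\[
s^{1-\alpha}|\theta-\theta'|\le\tfrac\pi2h\lesssim D
\qquad\mbox{and}\qquad
s^\alpha|x-x'|=s^\alpha|A_s^{-1}y|\le c^{\alpha-1}|y_1|+|y_2|\lesssim D.
\]
Finally, $e_\lambda\cdot(x-x')$ is the first component of $R_{\theta_\lambda}(x-x')$. This vector is $A_s^{-1}y$ or $R_\varphi A_s^{-1}y$,
depending on which of the two molecules is $m_\lambda$. Either way,
\[
s\,|e_\lambda\cdot(x-x')|\le|y_1|+s^{1-\alpha}|y_2\sin\varphi|\le D.
\]
Thus $\omega_\alpha(\lambda,\mu)\lesssim qD^2$, and \eqref{eq:strong} implies \eqref{eq:goal}. \qed

\begin{remark}
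As in \cite{GKKS16}, the orders in Definition~\ref{def:mol} are integers, but both theorems remain true for real $M,N_1,N_2$.
Indeed, the proof above does not use their integrality, and \eqref{eq:oldcond} still implies \eqref{eq:newcond} unless $\alpha=0$ and
$N_1=N+\frac12$. In that case, choose $0<\varepsilon\le1$ with $M-\varepsilon\ge N$, and let $\chi(z)=\min\{z,1/z\}^\varepsilon$.
Since $r/q\asymp r_t(v)\lesssim\br{v}$, the bound \eqref{eq:fine} holds with $M-\varepsilon$ in place of $M$ and an additional factor
$\chi(r/q)$. The right hand side of \eqref{eq:last} can then be replaced by $r^{-1}\chi(r/q)\br{u_2}^{-N_1}$. This is non-increasing
in $r$, we have $r\ge|u_1|$, and $\int_\R|u_1|^{-1}\chi(|u_1|/q)\,du_1=4/\varepsilon$. Hence \eqref{eq:integral} holds again, and the
rest of the proof is unchanged.
\end{remark}

\subsection{Proof of Proposition \ref{prop:sharp}}\label{subsec:sharp}

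We use two perpendicular molecules such that, in frequency, the length of the coarser one equals the width of the finer one.
Choose non-negative $\psi,\eta\in C_c^\infty(\R)$, with $\psi\not\equiv0$ supported in $[1,2]$ and $\eta=1$ on $[-1,1]$.
For $j\in\N_0$, put $t=2^j$, $s=t^\alpha$, and $q=t/s=t^{1-\alpha}$. Let $m_j$ and $p_j$ have the parameters $(s,0,0)$ and
$(t,\frac\pi2,0)$, and the generators $a$ and $b$ given by
\[
\hat a(u)=\psi(u_1)\eta(u_2)\qquad\mbox{and}\qquad\hat b(v)=q^{-M}\eta(v_1)\psi(v_2).
\]
We have $r_s\ge1$ on the support of $\hat a$, and $r_t\ge q^{-1}$ on the support of $\hat b$. These supports are compact and independent
of $j$. Hence $(m_j)_j$ and $(p_j)_j$ are systems of $\alpha$-molecules of order $(\infty,M,\infty,\infty)$.

For the pair $m_j,p_j$, we have $y=0$ and $Bu=(-s^\alpha t^{-1}u_2,\,u_1)^T$. Thus $F\ge0$, and $F(u)=q^{-M}\psi(u_1)^2$ for $|u_2|\le1$.
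By \eqref{eq:plancherel} and $s^{1-\alpha}=q^\alpha$, it follows that
\[
|\ip{m_j}{p_j}|\ge2\|\psi\|_2^2\,q^{-M-(1+\alpha)/2}
\qquad\mbox{and}\qquad
\omega_\alpha(j,j)\ge q\,s^{2(1-\alpha)}=q^{1+2\alpha}.
\]
Since $q\to\infty$ as $j\to\infty$, the estimate \eqref{eq:goal} would force $M+\frac{1+\alpha}2\ge(1+2\alpha)N$, contrary to the assumption. \qed

\end{document}
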